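\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{url}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Rad}{Rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title[Perfect powers in almost all elliptic divisibility sequences]{Determining the perfect powers in almost all elliptic divisibility sequences}
\author{Claude}
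\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11D41, 11G30, 11N36}
\keywords{Elliptic divisibility sequence, perfect power, Mordell--Weil sieve}

\begin{document}

\begin{abstract}
We study the elliptic divisibility sequences over $\Q$ with a given first term, ordered by height. If the first term exceeds $1$, we prove that $100\%$ of them contain no perfect power after that term. If the first term is $1$, we prove the same for each fixed exponent. For every sequence with first term greater than $1$, we show that the exact set of prime exponents that occur can be computed. These results are unconditional and use neither modularity nor any form of the $abc$ conjecture. Granting the recently announced effective Mordell bound, we also show that the index of a perfect power in a sequence on a minimal model is bounded by an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

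Let $E$ be an elliptic curve given by an equation
\begin{equation}\label{we}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6, \qquad a_i\in\Z,
\end{equation}
of discriminant $\Delta$. The $x$-coordinate of a nonzero point $Q\in E(\Q)$ has denominator $B(Q)^2$ for a positive integer $B(Q)$. A point $P$ of infinite order generates the elliptic divisibility sequence $B_n=B(nP)$, and we are interested in the equation
\begin{equation}\label{main}
B_n=v^l, \qquad n,v\in\Z_{>0},\quad l \text{ prime}.
\end{equation}

Everest, Reynolds and Stevens~\cite{ERS} deduced from Faltings' theorem that~\eqref{main} has finitely many solutions for each $l$. They also observed that the $abc$ conjecture gives finiteness for all $l$ together. The modular method bounds $l$ in several cases with $B_1>1$. Reynolds~\cite{Reynolds} treated Mordell curves and first terms divisible by $2$ or $3$, and Alfaraj~\cite{Alfaraj} treated $y^2=x^3+Dx$ with $D>0$. Dahmen and van Langen~\cite{DvL} used Frey $\Q$-curves to find explicit bounds for nine sequences with $j$-invariant $1728$. Nowroozi and Siksek~\cite{NS} treated all curves with $\Delta>0$ when $P$ lies on the real identity component. Two difficulties remain in general. For the exponents below the bound one has to find the rational points on curves of higher genus. And when $B_1=1$, the solution $n=1$ exists for every $l$, so that no congruence can rule out an exponent.

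In this paper we solve~\eqref{main} for almost all sequences, with no condition on the $j$-invariant or on the real points. The results are stated in Section~\ref{sec:results}. Fix the value of $B_1$ and order the pairs $(E,P)$ by height. Theorem~\ref{thm:most} says that if $B_1>1$, then for $100\%$ of the pairs no term $B_n$ with $n\geq2$ is a perfect power. If $B_1=1$, it says the same for each fixed exponent. Theorem~\ref{thm:algorithm} applies to every sequence with $B_1>1$. It gives an algorithm for the exact set of primes $l$ for which~\eqref{main} is solvable, which is the set that~\cite{DvL} bounds in examples.

The proof has three steps. First, a prime that divides $B_m$ with the wrong multiplicity must divide $n/m$ for every solution $n$ with $m\mid n$. For most sequences one small prime factor of $n$ therefore forces very many others. The divisors of $n$ then give more rational points on certain superelliptic curves than the bound of Yu, Yuan and Zhou~\cite{YYZ} allows, whatever the exponent is. Second, a sieve shows that any remaining solution has $nP\equiv\pm P$ modulo all small good primes. Third, this congruence makes two abelian varieties attached to $nP$ and $\pm P$ isogenous, and comparing their heights gives $n=1$.

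Several of the ingredients come from earlier work. Forcing a prime factor of $B_1$ into $n$ is used in~\cite{Reynolds,Alfaraj,NS}, and Bhakta~\cite{Bhakta} applies uniform Mordell bounds to~\eqref{main} for fixed $l$. Our sieve is a Mordell--Weil sieve~\cite{BS} with auxiliary primes as in Kraus~\cite{Kraus}. Descent along ramified covers is due to Darmon and Granville~\cite{DG}. Faltings' lemma on traces is combined with isogeny estimates in the conditional algorithm of Alp\"oge and Lawrence~\cite{AL}.

Very recently, formal proofs of effective forms of the $abc$ and Mordell conjectures have been announced by OpenAI~\cite{OpenAI} and by Alp\"oge and an anonymous collaborator; see~\cite{Asiryan}. We have not checked these proofs, and Theorems~\ref{thm:most} and~\ref{thm:algorithm} do not depend on them. Without them we cannot treat all exponents at once when $B_1=1$. Granting the announced Mordell bound, we prove in Theorem~\ref{thm:uniform} that on a minimal model the index $n$ in~\eqref{main} is bounded by an effective constant independent of $E$, $P$ and $l$. That bound thus offers a second route to results like the first two, and it covers every sequence.

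\section{Associating a superelliptic curve}\label{sec:count}

We begin with some standard facts. For a prime $p$ let $r(p)$ be the least $n$ with $p\mid B_n$. Then $p\mid B_n$ if and only if $r(p)\mid n$, and for $p\nmid\Delta$ the number $r(p)$ is the order of $P$ modulo $p$. If $p\mid B_m$, the formal group \cite[Chapter IV]{AEC} gives
\begin{equation}\label{formal}
\ord_p B_{mk}=\ord_p B_m+\ord_p k .
\end{equation}
The only possible exception is when $p=2$, $\ord_2B_m=1$ and $k$ is even, and then $4\mid B_{mk}$. In particular,
\begin{equation}\label{stable}
m\mid n,\quad p\nmid n/m \quad\Longrightarrow\quad \ord_pB_m\in\{0,\ord_pB_n\}.
\end{equation}

Write $x(NR)=\phi_N(R)/\psi_N(R)^2$ with the usual division polynomials. Suppose that $R$ is defined over a number field, is integral at a prime $\mathfrak p$, and reduces to a nonsingular point. Then $\mathfrak p$ does not divide both $\phi_N(R)$ and $\psi_N(R)$ by~\cite{Ayad}, so
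\begin{equation}\label{psi}
\ord_{\mathfrak p}\psi_N(R)=\max\{0,-\tfrac12\ord_{\mathfrak p}x(NR)\}.
\end{equation}

We write $D_K$ for the absolute value of the discriminant of a number field $K$. Recall that $D_K\ll_d\Rad(D_K)^d$ if $[K:\Q]\leq d$. For a curve $C/K$ of genus $g\geq2$ with Jacobian $J$, it follows from \cite[Theorem 1.3]{YYZ} that
\begin{equation}\label{yyz}
\#C(K)\leq 10^{13}\,g^{\,8+3\rank J(K)/g}.
\end{equation}
The point of the next bound is that it is polynomial in $l$.

\begin{proposition}\label{prop:count}
Let $N\geq4$, let $K\supseteq\Q(E[N])$ have degree $d$, and let $S$ be a finite set of primes of $K$ containing those that divide $N\Delta$. Put $\theta=4d+\#S+2\log D_K$. For any prime $l$, there are at most $l^{41d\theta}$ points $R\in E(K)\setminus E[N]$ such that $l\mid\ord_{\mathfrak p}\psi_N(R)$ for every $\mathfrak p\notin S$ at which $R$ is integral.
\end{proposition}

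\begin{proof}
Let $K(S,l)$ be the group of classes in $K^*/K^{*l}$ whose valuations outside $S$ are divisible by $l$. The class number of $K$ is at most the number of ideals of norm at most $D_K^{1/2}$, hence at most $D_K\zeta_K(2)\leq2^dD_K$. With the unit theorem this gives
\begin{equation}\label{selmer}
\dim_{\F_l}K(S,l)\leq d+\#S+\frac{\log(2^dD_K)}{\log l}\leq\theta .
\end{equation}

As $N\geq4$, we can choose six distinct $x$-coordinates $\xi_1,\dots,\xi_6$ of points in $E[N]\setminus E[2]$. Put
\[
f(x)=\frac{(x-\xi_1)(x-\xi_2)(x-\xi_3)}{(x-\xi_4)(x-\xi_5)(x-\xi_6)} .
\]
Let $R$ be as in the statement and $\mathfrak p\notin S$. The distinct $x$-coordinates of nonzero $N$-torsion points are integral at $\mathfrak p$ and remain distinct modulo $\mathfrak p$. If $R$ is not integral at $\mathfrak p$, then $f(x(R))$ is a unit at $\mathfrak p$. Otherwise the identity $\psi_N^2=N^2\prod_{T\in E[N]\setminus\{O\}}(x-x(T))$ shows that each $\ord_{\mathfrak p}(x(R)-\xi_i)$ is $0$ or $\ord_{\mathfrak p}\psi_N(R)$. So $x(R)$ lifts to a $K$-point on the smooth projective model of one of the curves
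\[
C_u:\ uw^l=f(x), \qquad u\in K(S,l).
\]
Their genus is $g=2l-2$, and $l\leq g\leq l^2$.

We bound the rank of the Jacobian $J$ of $C_u$. Let $\zeta$ be a primitive $l$-th root of unity, let $K'=K(\zeta)$, and let $S'$ consist of the primes of $K'$ above $S$ or $l$. We have
\[
[K':\Q]\leq dl,\qquad D_{K'}\leq D_K^l\,l^{dl},\qquad \#S'\leq l(\#S+d).
\]
So the first inequality in~\eqref{selmer}, applied to $K'$, gives $\dim K'(S',l)\leq l\theta$. At a prime outside $S'$ we may take $u$ to be a unit and the six branch points stay distinct, so $J$ has good reduction there.

The ring $\Z[\zeta]$ acts on $J$ over $K'$. The kernel of $1-\zeta$ is isomorphic to $(\Z/l\Z)^4$ and is generated by differences of ramification points~\cite{PS}, which are $K$-rational. Descent therefore embeds $J(K')/(1-\zeta)J(K')$ in $K'(S',l)^4$. Thus $J(K')\otimes\Q$ has dimension $\rho\leq4l\theta$ over $\Q(\zeta)$.

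The group $\Gal(K'/K)$ acts faithfully on $\Q(\zeta)$ and semilinearly on this vector space. By Galois descent its invariants $J(K)\otimes\Q$ have dimension $\rho$ over $K\cap\Q(\zeta)$. Hence $\rank J(K)\leq d\rho\leq4d\theta g$. By~\eqref{yyz} and~\eqref{selmer}, the number of points $R$ is at most
\[
2\cdot l^{\theta}\cdot10^{13}\,l^{16+24d\theta}\leq l^{41d\theta}. \qedhere
\]
\end{proof}

Let $\tau(e)$ denote the number of divisors of $e$.

\begin{corollary}\label{cor:divisors}
For each $N\geq4$ there is an effective constant $c(N)$ with the following property. If $B_{Nme}$ is an $l$-th power and every prime factor of $e$ divides $B_m$, then
\[
\tau(e)\leq l^{\,c(N)\log|2\Delta|}.
\]
\end{corollary}

\begin{proof}
Take $K=\Q(E[N])$ and let $S$ be the set of primes dividing $N\Delta$, so that $d\theta\ll_N\log|2\Delta|$. Let $R=me'P$ with $e'\mid e$. If $R$ is integral at $p\nmid N\Delta$, then $p\nmid B_m$, so $p\nmid e$. By~\eqref{psi} and~\eqref{stable}, $\ord_p\psi_N(R)=\ord_pB_{Nme'}$ is divisible by $l$. Hence Proposition~\ref{prop:count} counts all $\tau(e)$ of these points.
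\end{proof}

\section{The case of an index with a small prime factor}\label{sec:small}

Fix an integer $\beta\geq1$. Let $\cF_\beta(H)$ be the set of $(A,C,a)\in\Z^3$ with
\[
|A|\leq H^2,\quad |C|\leq H^3,\quad |a|\leq H^4,\quad \gcd(A,\beta)=1,
\]
for which $b=(C^2-A^3-aA\beta^4)/\beta^6$ is an integer. Such a triple gives
\[
E:\ y^2=x^3+ax+b,\qquad P=(x,y)=(A/\beta^2,\,C/\beta^3).
\]
As $H$ grows we obtain every sequence on an integral short Weierstrass equation with $B_1=\beta$. We give $\cF_\beta(H)$ the uniform probability measure. We say that a property holds \emph{almost always} if its probability tends to $1$ as $H\to\infty$. Implied constants in statements about $\cF_\beta(H)$ may depend on $\beta$.

The set $\cF_\beta(H)$ is the intersection of a box with a union of residue classes modulo $\beta^6$, one of which is the class of $(1,1,0)$. So it has $\asymp H^9$ elements. For $M\leq H$ prime to $\beta$, each value of $(x,y,a)$ modulo $M$ has probability
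\begin{equation}\label{equi}
M^{-3}(1+O(1/H)).
\end{equation}
We have $\Delta\ll H^{12}$. By Mazur's theorem the triples with $\Delta=0$ or with $P$ torsion lie on a fixed hypersurface. They have probability $o(1)$, and we disregard them.

For $d\geq2$ let $T_d$ be the scheme over $\Z[1/6d]$ of triples $(x,y,a)$ for which $\Delta$ is invertible and $(x,y)$ has exact order $d$. It is finite \'etale over the open set $\Delta\neq0$ of the $(a,b)$-plane, so it is smooth of relative dimension $2$. For $d\geq4$ it is a $\mathbb G_m$-torsor over $Y_1(d)$, the fibre recording the invariant differential. The genus and the number of cusps of $X_1(d)$ are $O(d^2)$, so Weil's bound gives
\begin{equation}\label{weil}
\#T_d(\F_p)=p^2+O(d^2p^{3/2}).
\end{equation}
This also holds for $d=2$, where $y=0$. It holds for $d=3$ as well, where $T_3$ is parametrized by $y$ and the tangent slope $\lambda$, with $x=\lambda^2/3$ and $a=2\lambda y-3x^2$.

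Call a prime $p\nmid6d\beta$ \emph{simple for $d$} if $(x,y,a)$ reduces to a point of $T_d(\F_p)$ but not to a point of $T_d(\Z/p^2\Z)$. This means that $p\nmid\Delta$, $r(p)=d$ and $\ord_pB_d=1$. By smoothness, a proportion $1/p$ of the lifts modulo $p^2$ of a point of $T_d(\F_p)$ lie on $T_d$. So by~\eqref{weil} there is an absolute constant $p_0\geq5$ such that, for $p\geq\max(p_0,d^5)$, being simple for $d$ is a condition modulo $p^2$ of density at least $1/(2p)$.

\begin{lemma}\label{lem:moment}
Let $\cD$ be a nonempty set of integers in $[2,D]$, and let $V>U\geq\max(p_0,D^5,\beta)$. Let $M$ be prime to $\beta$, with no prime factor above $U$ and with $MV^4\leq H$. Put $\mu=\#\cD\sum_{U<p\leq V}1/p$, and condition on any residue class modulo $M$. Then, except with probability $O(1/\mu+1/H)$, at least $\mu/4$ primes in $(U,V]$ are simple for some $d\in\cD$.
\end{lemma}

\begin{proof}
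A prime is simple for at most one $d$, so the condition at $p$ has density $\omega_p\geq\#\cD/(2p)$. By~\eqref{equi} it holds with conditional probability $\omega_p(1+O(1/H))$. It holds at two distinct primes $p,p'$ with conditional probability $\omega_p\omega_{p'}(1+O(1/H))$. Put $\mu'=\sum\omega_p\geq\mu/2$. The number of primes in question has mean $\mu'(1+O(1/H))$ and variance $O(\mu'+\mu'^2/H)$, and Chebyshev's inequality applies.
\end{proof}

\begin{proposition}\label{prop:small}
Let $q$ be a fixed prime. Almost always, no term $B_n$ with $q\mid n$ is a perfect power.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. By Lemma~\ref{lem:moment} there is a constant $V_0\geq\max(p_0,q^5,\beta)$ such that, for large $H$ and with probability at least $1-\varepsilon$, some prime $N\in[5,V_0]$ is simple for $q$.

Put $L=\log\log H$ and
\[
t_1=\lfloor\tfrac19\log L\rfloor,\qquad t_2=2^{t_1-3},\qquad t_3=\lceil3L\rceil,\qquad t_4=2^{t_3-3}.
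\]
Define disjoint intervals $(U_i,V_i]$ by
\[
U_1=V_0,\quad V_1=\exp(L^{1/2}),\qquad U_{i+1}=V_i^{5t_i},\quad V_{i+1}=U_{i+1}^2\quad(i=1,2,3).
\]
For large $H$ we have $L^{0.07}\leq t_2\leq L^{0.08}$. It follows that $t_{i+1}\leq2^{t_i-3}$ for $i=1,2,3$, and that
\[
V_3\leq(\log H)^{1/2},\qquad V_4=H^{o(1)},\qquad t_4\geq\tfrac18(\log H)^2 .
\]

We claim that almost always there are sets $\Sigma_i$ of $t_i$ primes in $(U_i,V_i]$ with two properties. Each prime in $\Sigma_1$ is simple for $q$, and each prime in $\Sigma_{i+1}$ is simple for a product of distinct primes in $\Sigma_i$. We always choose the smallest available primes. For $\Sigma_1$, apply Lemma~\ref{lem:moment} with $\cD=\{q\}$, where $\mu\sim\frac12\log L$. For $i\leq3$, the sets $\Sigma_1,\dots,\Sigma_i$ are determined by the residue class modulo $M=\prod_{V_0<p\leq V_i}p^2=H^{o(1)}$. Condition on this class, and apply the lemma on $(U_{i+1},V_{i+1}]$ to the $2^{t_i}-1$ nonempty products of primes in $\Sigma_i$. Here $\mu\sim2^{t_i}\log2$, so $\mu\to\infty$ and $\mu/4\geq t_{i+1}$. This proves the claim.

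Now suppose that $N$ and the $\Sigma_i$ exist, and that $B_n$ is an $l$-th power with $q\mid n$. If $p$ is simple for a divisor $d$ of $n$, then $\ord_pB_n=1+\ord_p(n/d)$ by~\eqref{formal}, so $p^{l-1}\mid n$. This applies to $N$ and then, successively, to all primes in $\Sigma_1,\dots,\Sigma_4$. Hence $n=Nme$, where $e=\prod_{p\in\Sigma_4}p^{l-1}$ and $m$ is divisible by every prime in $\Sigma_3$. Every prime factor of $e$ then divides $B_m$, and $\tau(e)=l^{t_4}$. Corollary~\ref{cor:divisors} gives
\[
\tfrac18(\log H)^2\leq t_4\leq c(N)\log|2\Delta|\ll_{V_0}\log H .
\]
This inequality does not involve $l$ or $n$, and it fails for large $H$. As $\varepsilon$ was arbitrary, the result follows.
\end{proof}

\section{Sieving results}\label{sec:sieve}

In this section and the next, the prime $l$ is fixed and constants may depend on it. The $q$-expansion argument in the following proof goes back to Kubert and Lang~\cite{KL}; see also~\cite{Streng}.

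\begin{lemma}\label{lem:nonresidue}
There is a constant $p_1$ with the following property. Let $d\geq5$, let $j\geq1$ satisfy $j\not\equiv0,\pm1\pmod d$, and let $p\equiv1\pmod l$ be a prime with $p\geq\max(p_1,d^5)$. Then $\psi_j(P)$ is not an $l$-th power in $\F_p$ for at least $p^2/4$ points of $T_d(\F_p)$.
\end{lemma}

\begin{proof}
Write the universal curve over $Y_1(d)$ in Tate normal form, and let $F$ be the value of $\psi_j$ at its marked point. Since $d\nmid j$, the function $F$ is a unit on $Y_1(d)$ over $\Z[1/d]$. A point of $T_d(\F_p)$ consists of a point of $Y_1(d)(\F_p)$ and a scaling factor $\lambda\in\F_p^*$, and $\psi_j(P)=\lambda^{j^2-1}F$. If $l\nmid j^2-1$, a proportion $1-1/l$ of the $\lambda$ give a non-power, and~\eqref{weil} finishes the proof.

Suppose that $l\mid j^2-1$. It suffices to show that $F$ is not an $l$-th power in $\overline{\F}_p(X_1(d))$. Indeed, Weil's bound for the cover $w^l=F$ then shows that $F$ takes an $l$-th power value at only $p/l+O(d^2p^{1/2})$ points of $Y_1(d)(\F_p)$.

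Assume that $F$ is an $l$-th power modulo $p$. The curve $X_1(d)$ is smooth and proper over $\Z[1/d]$, and its cusps are \'etale. So in characteristic $0$ the divisor of $F$ is $l$ times a cuspidal divisor whose class is $l$-torsion and reduces to zero. Reduction modulo $p\neq l$ is injective on $l$-torsion, so $F$ is an $l$-th power in $\C(X_1(d))$.

For $z$ in the upper half plane take the curve $\C/(\Z+z\Z)$ with the point $z/d$, and put $t=e^{2\pi iz/d}$. On the analytic Weierstrass model we have
\[
\psi_j=\pm\frac{\sigma(jz/d)}{\sigma(z/d)^{j^2}}=\varpi^{j^2-1}F .
\]
Here the scaling factor $\varpi=\psi_2^3/\psi_3$ is a modular form of weight $1$ on $\Gamma(d)$ whose zeros and poles are at the cusps. So $\psi_j$ is the $l$-th power of a modular form on $\Gamma(d)$ with poles only at the cusps.

By the product formula for $\sigma$, the form $\psi_j$ is a constant times a power of $t$ times $\vartheta(t^j)/\vartheta(t)^{j^2}$, where
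\[
\vartheta(u)=(1-u)\prod_{i\geq1}\frac{(1-t^{di}u)(1-t^{di}/u)}{(1-t^{di})^2}.
\]
Replacing $j$ by its least positive residue $s$ modulo $d$ changes $\vartheta(t^j)$ by a sign and a power of $t$. As $2\leq s\leq d-2$, we have $\vartheta(t^s)=1+O(t^2)$, while $\vartheta(t)=1-t+O(t^2)$. So the normalized expansion of $\psi_j$ is $1+j^2t+\cdots\in\Z[[t]]$.

Its $l$-th root $1+(j^2/l)t+\cdots$ is the normalized expansion of a modular form on $\Gamma(d)$. It therefore has bounded denominators, by \cite[Theorem 3.52]{Shimura} applied after multiplication by a power of the modular discriminant. By Gauss's lemma it is $l$-integral. This is absurd, since $l\nmid j$.
\end{proof}

\begin{proposition}\label{prop:sieve}
Fix $\kappa>0$. Almost always, the following holds. For every $n$ such that $B_n$ is an $l$-th power there is a sign $\eta=\pm1$ with $n\equiv\eta\pmod k$ for all positive integers $k\leq(\log H)^\kappa$.
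\end{proposition}

\begin{proof}
Let $\varepsilon>0$. If $P$ reduces to a singular point modulo $p\nmid2\beta$, then $p$ divides $C\neq0$ and $3A^2+a\beta^4$. This forces $p\leq H^3$ and has probability $O(1/p^2)$. So we can fix $z\geq\max(3,\beta,l)$ such that, with probability at least $1-\varepsilon$, the reduction of $P$ is nonsingular at all $p>z$. We consider only such triples.

Let $\cP$ be the set of primes $p>z$ that split completely in the field generated by all $l$-th roots of $-1$ and of the primes up to $z$. It has a density $\delta>0$. If $B_n$ is an $l$-th power, then~\eqref{psi} shows that $\psi_n(P)$ is an $l$-th power in $\F_p$ for every $p\in\cP$.

If $P$ has order $d\geq3$ modulo a good prime $p$, then by Ward's periodicity formula (see~\cite{SilvermanPadic}) there are $\alpha_1,\alpha_2\in\F_p^*$ with
\[
\psi_{j+dm}(P)=\psi_j(P)\,\alpha_1^{jm}\alpha_2^{m^2}\qquad(j,m\geq0).
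\]
Say that $p\in\cP$ \emph{excludes} $(j,d)$ if $p\nmid\Delta$, $r(p)=d$, and $\psi_j(P)$ is not an $l$-th power in $\F_p$. In that case $B_n$ is not an $l$-th power for any $n\equiv j\pmod{ld}$.

Fix $s\geq1$. Let $\cD$ be a set of $s$ integers in $[5,(\log H)^{\kappa+1}]$, and let $j\not\equiv0,\pm1\pmod d$ for each $d\in\cD$. We claim that the probability that no pair $(j,d)$ with $d\in\cD$ is excluded is
\begin{equation}\label{survive}
\ll\left(\frac{\log\log H}{\log H}\right)^{\delta s/4},
\end{equation}
uniformly in $j$ and $\cD$.

Let $\cP'$ consist of the $p\in\cP$ with $(\log H)^{5\kappa+5}<p\leq H^{1/s}$. By Lemma~\ref{lem:nonresidue}, each $p\in\cP'$ removes a proportion at least $s/(4p)$ of the residue classes modulo $p$. Cover our box by cubes of side $H^2$. The large sieve in $\Z^3$~\cite{Huxley} bounds the probability by a constant times the reciprocal of $\sum_{m\leq H}w(m)$. Here $m$ runs over the squarefree products of primes in $\cP'$, and $w(m)=\prod_{p\mid m}s/(4p)$. The $w$-weighted mean of $\log m$ over all such products is at most
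\[
\frac s4\sum_{p\leq H^{1/s}}\frac{\log p}p\leq\frac12\log H .
\]
By Markov's inequality, $\sum_{m\leq H}w(m)\geq\frac12\prod_{p\in\cP'}(1+s/(4p))$. Mertens' theorem for $\cP$ now gives~\eqref{survive}.

Choose an even integer $M$ whose number $s$ of divisors $m\geq5$ satisfies $\delta s/4>2\kappa$. By Proposition~\ref{prop:small}, almost always every solution $n$ is odd. Apply~\eqref{survive} with the one-element set $\cD=\{M\}$ to each of the finitely many odd $j\leq lM$ with $j\not\equiv\pm1\pmod M$. We find that almost always every solution satisfies $n\equiv\eta\pmod M$ for a sign $\eta$.

Next let $k\leq(\log H)^\kappa$, and let $j\leq lkM$ satisfy $j\equiv\eta\pmod M$ and $j\not\equiv\eta\pmod k$. Take $\cD=\{km: m\mid M,\ m\geq5\}$. Reducing modulo $m$ shows that $j\not\equiv0,-\eta\pmod{km}$, and reducing modulo $k$ shows that $j\not\equiv\eta\pmod{km}$. So~\eqref{survive} applies. There are $O((\log H)^{2\kappa})$ pairs $(k,j)$. By the choice of $M$, almost always none of these classes $j$ modulo $lkM$ contains a solution. As $\varepsilon$ was arbitrary, the result follows.
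\end{proof}

\section{Associating an abelian variety}\label{sec:abelian}

If $B_1$ is an $l$-th power, the sieve cannot remove the classes $\pm1$. We deal with them by an isogeny argument. Write $h$ for the logarithmic Weil height and $h_F$ for the stable Faltings height.

On $E:y^2=x^3+ax+b$ the function $\psi_l$ has simple zeros at the nonzero $l$-torsion points and a pole of order $l^2-1$ at $O$. So the smooth projective curve
\begin{equation}\label{cover}
X:\ w^l=\psi_l(R),\qquad R\in E,
\end{equation}
is geometrically connected of genus $1+l^2(l-1)/2\geq3$. The map $X\to E$ given by $(R,w)\mapsto lR$ is \'etale away from $O$, and it has ramification index $l$ at every point above $O$.

\begin{proposition}\label{prop:family}
There are a nonzero multiple $G_0\in\Z[a,b]$ of $2l\Delta$ and a principally polarized abelian scheme $\cA$ over
\[
\cE^\circ=\Spec\Z[a,b,G_0^{-1},x,y]/(y^2-x^3-ax-b)
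\]
with the following properties. Let $a,b\in\Z$ satisfy $G_0(a,b)\neq0$, and let $Q\neq O$ be a rational point on the corresponding curve.
\begin{enumerate}[(i)]
\item If $p\nmid G_0(a,b)$ and $l\mid\ord_pB(Q)$, then $\cA_Q$ has good reduction at $p$.
\item We have $1+h(a,b)+h(x(Q))\asymp h(a,b)+\max(1,h_F(\cA_Q))$, with constants depending only on $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work first over $\Q(a,b)$. The Kodaira--Parshin construction (see \cite[\S6]{Faltings} or \cite[\S7]{LV}) gives a finite \'etale cover $X'\to X$ and a smooth projective family $Y\to X'$ of geometrically connected curves of genus at least $2$ whose moduli map is finite. We do not require $X'$ to be geometrically connected, so any constant field extension can be absorbed into it.

Spread this out over $V=\Spec\Z[a,b,G_0^{-1}]$ for a suitable $G_0$, and let $\cE/V$ be the elliptic curve. We may assume that $X'$ is smooth and proper over $V$, and that $Y\to X'$ is smooth and proper with finite moduli map over $V$. We may also assume that $\pi:X'\to\cE$ is finite, is \'etale over $\cE^\circ$, and pulls back the zero section to $l$ times a divisor that is \'etale over $V$. Let $\cA$ be the Weil restriction of the relative Jacobian of $Y$ along $\pi^{-1}(\cE^\circ)\to\cE^\circ$. Geometrically, $\cA_Q$ is the product of the polarized Jacobians of the curves $Y_c$ with $\pi(c)=Q$.

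By Abhyankar's lemma, $\pi$ is \'etale locally along the zero section a disjoint union of covers $w^l=t$, where $t$ is a local equation of that section. Under the hypothesis of (i), the points of $\pi^{-1}(Q)$ are therefore defined over an unramified extension of $\Q_p$. They extend to integral points of $X'$ by properness. So all the $Y_c$ have good reduction over that extension, which proves (i).

A principally polarized abelian variety decomposes uniquely into indecomposable ones. So by Torelli's theorem $\cA_Q$ determines the curves $Y_c$. Hence the map that sends $(a,b,Q)$ to $(a,b)$ and the moduli point of $\cA_Q$ is quasi-finite over $\Q$. For a quasi-finite morphism $\varphi$ of quasi-projective varieties one has $1+h\circ\varphi\asymp1+h$, by \cite[Theorem 1]{SilvermanHeights} and induction on the dimension. Finally, $1$ plus the height of the moduli point is $\asymp\max(1,h_F)$ by \cite[\S3]{Faltings}. This proves (ii).
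\end{proof}

We shall compare two fibres of $\cA$ using only the primes that the sieve reaches. The next result shows that these primes almost always suffice.

\begin{proposition}\label{prop:cheb}
Let $G\in\Z[A,C,a]$ be nonzero and let $d_0\geq2$. There is a $\kappa>1$ such that almost always the value of $G$ is nonzero and has the following property. If $L/\Q$ is Galois of degree at most $d_0$ and unramified outside $G$, then every conjugacy class of $\Gal(L/\Q)$ is the Frobenius class of a prime $p\leq(\log H)^\kappa$ with $p\nmid G$.
\end{proposition}

\begin{proof}
Fix $c\geq1$ with $|G|\leq H^c$ on $\cF_\beta(H)$ for large $H$. We first show that, for every squarefree $m$, the event that $G\neq0$ and $m\mid G$ has probability $O(m^{-1/(2c)})$. We may assume that $m\leq H^c$.

The polynomial $G$ has $O(p^2)$ zeros modulo $p$. So a squarefree $m'\leq H^2$ divides $G$ with probability $O(m'^{-1/2})$. A prime $p>H$ divides $G$ with probability $O(1/H)$, as one sees by counting roots in one variable at a time. If $m>H^2$ has no prime factor above $H$, then it has a divisor in $(H,H^2]$. In all cases the probability is $O(\min(m,H)^{-1/2})$, as required. Put $\epsilon=1/(6cd_0)$. It follows that, for a given field $K$ of degree at most $d_0$, the event that $G\neq0$ and $K$ is unramified outside $G$ has probability $O(D_K^{-3\epsilon})$.

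We now use a theorem of Lemke Oliver and Smith \cite[Theorem 1.9]{LOS}. It provides $c'>0$ and a set of exceptional fields, of which $O(T^{2\epsilon})$ have $D_K\leq T$, with the following property. For every non-exceptional Galois field $K\neq\Q$ of degree at most $d_0$ and every faithful irreducible character $\chi$ of $\Gal(K/\Q)$,
\begin{equation}\label{los}
\Bigl|\sum_{p\leq Z,\ p\nmid D_K}\chi(\Frob_p)\Bigr|\leq\frac Z{\log Z}e^{-c'\sqrt{\log Z}}\quad\text{for } Z\geq(\log D_K)^{2+d_0/(2\epsilon)}.
\end{equation}
The sum of $D_K^{-3\epsilon}$ over the exceptional fields converges. So, given $\varepsilon>0$, there is a $T_0$ such that with probability at least $1-\varepsilon-o(1)$ we have $G\neq0$ and every exceptional field unramified outside $G$ has $D_K\leq T_0$.

Take $\kappa=3+d_0/(2\epsilon)$ and $Z=(\log H)^\kappa$. A nontrivial irreducible character of $\Gal(L/\Q)$ is a faithful character for some Galois subfield $K$, and $\log D_K\ll\log H$. Its sum over $p\leq Z$ is $o(Z/\log Z)$ uniformly. This follows either from~\eqref{los} or from Chebotarev's theorem for the finitely many fields with $D_K\leq T_0$. By orthogonality, each conjugacy class contains the Frobenius of $\gg Z/\log Z$ primes up to $Z$. Only $O(\log H)$ primes divide $G$.
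\end{proof}

\begin{proposition}\label{prop:fixed}
Almost always, no term $B_n$ with $n\geq2$ is an $l$-th power.
\end{proposition}

\begin{proof}
Let $g$ be the relative dimension of $\cA$. Let $G$ be $G_0(a,b)$ times a positive power of $\beta$, chosen so that $G\in\Z[A,C,a]$. We may assume the conclusion of Proposition~\ref{prop:cheb} for this $G$ and $d_0=2^{8g^2}$, with its constant $\kappa$. We may also assume the conclusion of Proposition~\ref{prop:sieve} with $\kappa+1$ in place of $\kappa$.

Suppose that $B_n$ is an $l$-th power, and let $\eta$ be the sign from Proposition~\ref{prop:sieve}. Let $\rho$ and $\rho'$ be the representations of $\Gal(\overline\Q/\Q)$ on the $2$-adic Tate modules of $\cA_{nP}$ and $\cA_{\eta P}$. By Proposition~\ref{prop:family}(i), both are unramified outside $G$. Let $p\leq(\log H)^\kappa$ with $p\nmid G$. Then $\#E(\F_p)\leq(\log H)^{\kappa+1}$ divides $n-\eta$. So $nP$ and $\eta P$ reduce to the same $\F_p$-point of $\cE^\circ$, and $\rho$ and $\rho'$ have the same trace at $\Frob_p$.

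We apply Faltings' argument. Let $\Lambda$ be the $\Z_2$-span of the image of $(\rho,\rho')$, an algebra of rank at most $8g^2$. The homomorphism $\Gal(\overline\Q/\Q)\to(\Lambda/2\Lambda)^*$ cuts out a Galois field of degree at most $d_0$ that is unramified outside $G$. So the Frobenius elements at the primes just considered cover its image, and by Nakayama's lemma they span $\Lambda$. Thus $\rho$ and $\rho'$ have the same character. By~\cite{Faltings}, the varieties $\cA_{nP}$ and $\cA_{\eta P}$ are isogenous over $\Q$.

By Masser and W\"ustholz~\cite{MW}, there is an isogeny between them of degree at most $c_1\max(1,h_F(\cA_{\eta P}))^{c_2}$, where $c_1$ and $c_2$ depend only on $g$. An isogeny changes $h_F$ by at most half the logarithm of its degree. Proposition~\ref{prop:family}(ii) gives $h_F(\cA_{\eta P})\ll\log H$. Hence $h_F(\cA_{nP})\ll\log H$, and the same proposition gives $h(x(nP))\ll\log H$.

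The canonical height on $E$ differs from $\frac12h\circ x$ by $O(\log H)$. So the $n$ distinct rational numbers $x(P),\dots,x(nP)$ all have height $O(\log H)$, and therefore $n\leq H^{O(1)}$. But $n-\eta$ is divisible by every integer up to $(\log H)^{\kappa+1}$. Their least common multiple exceeds any fixed power of $H$ when $H$ is large. Hence $n=\eta=1$.
\end{proof}

\section{Diophantine results}\label{sec:results}

\subsection{Almost all sequences}

Suppose that $\beta>1$, and fix a prime $q\mid\beta$. Proposition~\ref{prop:small} disposes of the indices divisible by $q$. If $q\nmid n$ and $B_n$ is an $l$-th power, then $l$ divides $\ord_qB_n=\ord_q\beta$. This leaves finitely many primes $l$, and Proposition~\ref{prop:fixed} applies to each. Together with those two propositions, this proves our main result.

\begin{theorem}\label{thm:most}
Fix $\beta\geq1$. Each of the following holds for a proportion of the sequences in $\cF_\beta(H)$ that tends to $1$ as $H\to\infty$.
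\begin{enumerate}[(i)]
\item If $\beta>1$, no term $B_n$ with $n\geq2$ is a perfect power.
\item For a fixed integer $l\geq2$, no term $B_n$ with $n\geq2$ is an $l$-th power.
\item For a fixed integer $q\geq2$, no term $B_n$ with $q\mid n$ is a perfect power.
\end{enumerate}
\end{theorem}

\subsection{Individual sequences}

We return to an arbitrary equation~\eqref{we}.

\begin{theorem}\label{thm:algorithm}
If $B_1>1$, then the set of primes $l$ for which the sequence contains an $l$-th power is finite. There is an algorithm that, given $E$ and $P$, computes this set and the least index of an $l$-th power for each $l$ in it.
\end{theorem}

\begin{proof}
We first bound $l$. Choose a prime $q\mid B_1$, put $N=q^2$, and choose an integer $t>2c(N)\log|2\Delta|$. By Silverman's theorem on primitive divisors~\cite{SilvermanWieferich}, a search finds $m=q^j$ such that $B_m$ has $t$ odd prime factors $p_1,\dots,p_t$ other than $q$. Suppose that $B_n$ is an $l$-th power, where
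\[
l\geq\max\{5,\ \ord_qB_q+j+2,\ 2\max_i\ord_{p_i}B_m\}.
\]
By~\eqref{formal} we have $l\leq\ord_qB_{qn}=\ord_qB_q+\ord_qn$, so $Nm\mid n$. Then~\eqref{formal} gives $\ord_{p_i}n\geq l/2$ for each $i$. Hence $n=Nm'e$ with $m\mid m'$ and $e=\prod_ip_i^{\lceil l/2\rceil}$. Since $\tau(e)\geq l^{t/2}$, this contradicts Corollary~\ref{cor:divisors}.

Now fix $l$. For a finite set $T$ of primes, let $\mathcal N(T)$ be the set of $n$ with $l\mid\ord_pB_n$ for all $p\notin T$. Choose $P'$ with $4P'=P$, and apply Proposition~\ref{prop:count} with $N=4$ and $K=\Q(E[4],P')$ to the points $nP'$. By~\eqref{psi} we get $\#\mathcal N(T)\leq\nu(\#T)$, where the function $\nu$ is computable from $E$, $P$ and $l$.

Put $m_0=1$. As long as $B_{m_i}$ is not an $l$-th power, choose a prime $q_i$ with $l\nmid\ord_{q_i}B_{m_i}$ and put $m_{i+1}=m_iq_i$. By~\eqref{stable} and induction, every $m_i$ divides every solution. So if there is a solution, the process stops at the least one, say $n=m_s$. It remains to bound $s$, which is the number of prime factors of $n$ counted with multiplicity.

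By~\eqref{stable} we have $n/p^k\in\mathcal N(\{p\})$ for $0\leq k\leq\ord_pn$. So $\ord_pn<\nu(1)$ for each $p$.

Let $T$ be the set of prime factors of $B_1$, and let $n_i$ be the largest divisor of $n$ prime to $m_i$. If $p\nmid m_i$, then $l\mid\ord_pB_{n_i}$ by~\eqref{stable}. If $p\mid m_i$, then $r(p)\mid m_i$ by construction. In that case $p\mid B_{n_i}$ forces $r(p)=1$, that is, $p\in T$. Thus all $n_i$ lie in $\mathcal N(T)$. The value of $n_i$ drops whenever a new prime enters $m_i$, so $n$ has fewer than $\nu(\#T)$ distinct prime factors.

Hence $s\leq\nu(1)\nu(\#T)$. If the process has not stopped after this many steps, the sequence contains no $l$-th power.
\end{proof}

\subsection{An alternative approach using effective Mordell}

The announcement of Alp\"oge and his collaborator includes the following statement, which we quote from \cite[Assumption 1]{Asiryan}. It is used only in this subsection.

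\begin{enumerate}
\item[(M)] Let $F\in\Q[U,V]$ be absolutely irreducible of degree at most $d$, with coefficients of height at most $\eta$. Suppose that $F=0$ has geometric genus at least $2$. Then the coordinates of every rational zero of $F$ have height at most $(15d)^{2\cdot10^9}(1+\eta)+(15d)^{4\cdot10^{16}}$.
\end{enumerate}

\begin{proposition}\label{prop:M}
Assume {\rm(M)}. Let $l$ be a prime and $u\geq1$ an integer. Let $Q\neq O$ be a rational point on an elliptic curve $y^2=x^3+ax+b$ with $a,b\in\Z$. If $l\mid\ord_pB(Q)$ for all $p\nmid u$, then
\[
h(x(Q))\ll_l\lambda,\qquad\text{where }\lambda=\log(2u\max(|a|,|b|)),
\]
with an effective implied constant.
\end{proposition}

\begin{proof}
Lift $Q$ to a point $(R,w)$ of the curve~\eqref{cover}. Its field of definition $L$ has degree $m\leq l^3$. For $p\nmid2l\Delta u$ the field $\Q(R)$ is unramified at $p$. The valuation of $\psi_l(R)$ at a prime above $p$ is $\ord_pB(Q)$ if $R$ is integral there, and $(1-l^2)\ord_pB(Q)$ otherwise. So $L$ is unramified at $p$, and $\log D_L\ll_l\lambda$. By Minkowski's theorem, $L$ has an integral generator $\alpha$ of height $O_l(\lambda)$.

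The part $X^\circ$ of $X$ above $E\setminus\{O\}$ is given by
\[
\phi_l(x_R)=x\,\psi_l^2(x_R),\qquad y_R^2=x_R^3+ax_R+b,\qquad w^l=\psi_l(x_R,y_R).
\]
These equations are monic in $x_R$, $y_R$ and $w$ respectively. So the coordinate ring of $X^\circ$ is free of rank $2l^3$ over $\Q[x]$, and its structure constants are fixed polynomials in $a$, $b$ and $x$.

Write $x_R$, $y_R$ and $w$ in the basis $1,\alpha,\dots,\alpha^{m-1}$ with $3m$ unknown coordinates, and keep $x$ as it is. This defines a curve $W$ over $\Q$ with a rational point above $x(Q)$. Over $\overline\Q$ it is the $m$-fold fibre product of $X^\circ$ over the $x$-line. So $W$ is finite and flat over that line. Each geometric component of $W$ dominates $X$, and hence has genus at least $2$.

Choose a linear form $t$ in the $3m$ coordinates, with integer coefficients of size $O_l(1)$, that separates the points of the geometric generic fibre of $W$ over the $x$-line. On the fibre product, $t$ is a linear form whose coefficients have height $O_l(\lambda)$. So its characteristic polynomial $F(x,t)\in\Q[x,t]$ has degree $O_l(1)$ and height $O_l(\lambda)$. Each absolutely irreducible factor of $F$ defines a curve birational to a component of $W$.

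Let $F_1$ be an irreducible factor of $F$ over $\Q$ that vanishes at our point. It has height $O_l(\lambda)$ by Gelfond's inequality. If $F_1$ is absolutely irreducible, then (M) gives the result. Otherwise our point lies on two conjugate components. Then $x(Q)$ is a root of the nonzero discriminant of $F_1$ with respect to $t$, which also gives the result.
\end{proof}

\begin{theorem}\label{thm:uniform}
Assume {\rm(M)}. There is an effectively computable absolute constant $N_0$ such that, for every minimal equation~\eqref{we} and every $P\in E(\Q)$ of infinite order, no term $B_n$ with $n>N_0$ is a perfect power.
\end{theorem}

\begin{proof}
All constants in this proof are absolute and effective. Put $\varrho=\Rad\Delta\geq2$, and write $\Delta=\Delta_0w^6$ with $\Delta_0$ free of sixth powers. The point $Q_0=(c_4/w^2,c_6/w^3)$ lies on $y^2=x^3-1728\Delta_0$. Proposition~\ref{prop:M} with $l=2$ and $u=\varrho$ gives $h(x(Q_0))\ll\log\varrho$. So $j=x(Q_0)^3/\Delta_0$ has height $O(\log\varrho)$.

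For each prime $p$ we have
\[
\ord_p\Delta=\min(3\ord_pc_4,\ \ord_p\Delta)+\max(0,-\ord_pj),
\]
and the minimum is bounded because the equation is minimal. Hence $\log|\Delta|\ll\log\varrho$, so the Szpiro ratio of $E$ is bounded. By Hindry and Silverman~\cite{HS}, the canonical height then satisfies $\hat h(P)\gg\log|\Delta|$. From $c_4^3=j\Delta$ and $c_6^2=(j-1728)\Delta$ we also get $h(c_4,c_6)\ll\log|\Delta|$.

Now let $B_n=v^l$ with $l$ prime. Let $Q$ be the image of $nP$ on $y^2=x^3-27c_4x-54c_6$. The numbers $B(Q)$ and $B_n$ differ only at $2$ and $3$, and $l\log v\leq h(x(Q))+O(1)$. Proposition~\ref{prop:M} with exponent $2$ and $u=6v$ gives
\[
h(x(Q))\leq c\left(\log|\Delta|+\frac{h(x(Q))}l\right)
\]
for a constant $c$. If $l>2c$, this yields $h(x(Q))\ll\log|\Delta|$. If $l\leq2c$, the same bound follows from Proposition~\ref{prop:M} with exponent $l$ and $u=6$. Thus
\[
n^2\log|\Delta|\ll n^2\hat h(P)=\hat h(nP)\ll\log|\Delta|,
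\]
and $n$ is bounded.
\end{proof}

\end{document}
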